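# Exact sum rule and strict positivity of the Andreev-Bashkin drag in Bose mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the ground state of a binary Bose mixture in continuous space. Masses, densities and dimension are arbitrary, and the interactions are smooth, superstable, of finite range and of any strength. Starting from the many-body Hamiltonian, we prove that the weight missing from the low-energy part of the f-sum rule at long wavelengths equals the Andreev-Bashkin drag. No hydrodynamic or quasiparticle hypothesis is used. We then prove that the drag is strictly positive unless the two species do not interact or demix completely. Outside these two cases the Bijl-Feynman relation always fails in the spin channel. The hydrodynamic relations among drag, speeds of sound, susceptibilities and structure factors become exact matrix inequalities. Finally, at high density and weak coupling, we prove a lower bound on the drag of an arbitrarily large box that coincides with the Bogoliubov value.

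## I. Introduction

When two superfluids share the same volume, a phase gradient in one can drive a current in the other. Andreev and Bashkin predicted this dissipationless drag for helium mixtures [1]. It is now part of the standard description of neutron star cores, and it is being sought in cold gases. Its strength is the off-diagonal superfluid density $\rho_{12}$, which Fil and Shevchenko computed within Bogoliubov theory [2].

Nespolo, Astrakharchik and Recati [3] connected $\rho_{12}$ to ordinary observables. For a $\mathbb Z_2$ symmetric mixture described by quantum hydrodynamics, they found that the drag lowers the spin speed of sound and keeps the spin phonon from exhausting the f-sum rule. Their Monte Carlo simulations of a dipolar bilayer supported these relations, as did later ones in one dimension [4].

Romito, Lobo and Recati [5] attributed the missing weight to multiparticle excitations. Their argument assumes the long-wavelength scaling of quasiparticle matrix elements, and the equality of the longitudinal and transverse multiparticle responses. Carlini and Stringari [6] related the same weight to the response to a fast perturbation, using hydrodynamics. Sekino, Tajima and Uchino [7] obtained the spin conductivity spectrum within Bogoliubov theory.

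To our knowledge, the sum rule has not been derived from the Hamiltonian without such assumptions. Nor has the drag been proved to be nonzero in the thermodynamic limit for general interactions. The recently announced proof of Bose-Einstein condensation in that limit [8] concerns a single component.

Here we settle both questions for a broad class of potentials, with no symmetry between the species. The main tool is a Lieb-Robinson bound [9] for the ground-state response of bosons in the continuum. The idea of truncating unbounded local terms comes from work on lattice bosons [10], and a bound for one-dimensional continuum fermions has appeared recently [11]. We control the truncation by bounding every local operator by the excitation energy, uniformly in the volume.

Section II defines the model and the drag. Section III proves the sum rule and draws its consequences for sound. Section IV proves positivity and treats weak coupling, and Sec. V concludes. The longer estimates are collected in the appendices.

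## II. Andreev-Bashkin effect

We set $\hbar=1$ and place $N_\alpha$ bosons of mass $m_\alpha$ ($\alpha=1,2$) in a periodic box of integer side $L$ and volume $\mathcal V=L^D$. The densities $n_\alpha=N_\alpha/\mathcal V$ have positive limits. The Hamiltonian is

$$H=\sum_a\frac{\mathbf p_a^2}{2m_a}+U,\qquad U=\sum_{a<b}V_{ab}(\mathbf r_a-\mathbf r_b).\tag{1}$$

The labels $a,b$ run over all particles, $i$ over species 1, and $j$ over species 2.

The three potentials $V_{\alpha\beta}$ are real, even, smooth and of finite range. To exclude collapse we assume superstability [12]: for some $A>0$ and all configurations,

$$U\ge A\sum_yN_y^2-A'N,\tag{2}$$

where $N_y$ counts the particles in the unit cell $y$. This holds, for example, if all $V_{\alpha\beta}\ge0$ and $V_{\alpha\alpha}(0)>0$. It also holds if the matrix of Fourier transforms $\hat V_{\alpha\beta}(\mathbf k)$ is positive definite, which allows attraction between the species.

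The ground state $\Psi$ of $H$ with no symmetry restriction is unique and positive. It is therefore bosonic, and invariant under translations and inversion. We write $E$ for its energy, $K=H-E$, and $\langle\cdot\rangle$ for its expectation values. The eigenstates of $K$ are $|n\rangle$, with eigenvalues $\omega_n$. Constants $C$ never depend on $L$.

We impose superfluid velocities $v_\alpha$ along $x$ by the shift $p_a^x\to p_a^x+m_av_a$. Let $P=\sum_ip_i^x$. Since the total momentum annihilates $\Psi$, second-order perturbation theory gives the superfluid density matrix $\mathsf M-\rho_{12}^L\mathsf Z$, where

$$\mathsf M=\begin{pmatrix}m_1n_1&0\\0&m_2n_2\end{pmatrix},\qquad \mathsf Z=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$

The drag of the finite box, $\rho_{12}^L$, is the total weight of the measure

$$\nu_L(d\omega)=\frac2{\mathcal V}\sum_{n\ne0}\frac{|\langle n|P|0\rangle|^2}{\omega_n}\,\delta(\omega-\omega_n)\,d\omega.\tag{3}$$

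For a real function $f$ of the positions, $\langle f\Psi|K|f\Psi\rangle=\sum_a\langle|\nabla_af|^2\rangle/2m_a$. With $\mathcal D=\sum_i\partial/\partial x_i$, the variational formula for $K^{-1}$ then reads

$$\mathcal V\rho_{12}^L=\max_f\Big[2\langle\mathcal Df\rangle-\sum_a\frac{\langle|\nabla_af|^2\rangle}{m_a}\Big].\tag{4}$$

Principles of this kind are familiar for superfluid fractions and diffusion constants [13]. Completing the square gives $\rho^L_{12}\le m_1n_1$.

We call an operator *local* if it is a finite sum of terms
$$\sum_{a_1,\dots,a_r}g(\mathbf r_{a_1},\dots,\mathbf r_{a_r})\,\partial^\kappa .$$
Here the labels are distinct and the derivatives act on these $r$ particles. The function $g$ is smooth, compactly supported and independent of $L$, and may depend on the species. Products, adjoints and commutators with $H$ of local operators are local.

Appendix A proves that for every local $O$ there are $C$ and $q$ such that

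$$\|O\psi\|\le C\|(K+1)^q\psi\|\quad\text{for all smooth }\psi.\tag{5}$$

We call the integral over all translates of a local operator *extensive*. By Eq. (5), its expectation value is $O(\mathcal V)$.

For even $l\ge2$, the moment $\mu_l=\int\omega^l\nu_L$ equals $\mathcal V^{-1}\langle[P,\mathrm{ad}_H^{\,l-1}P]\rangle$, where $\mathrm{ad}_H=[H,\cdot\,]$. This commutator is extensive, so all moments are bounded. Every sequence of boxes therefore has a subsequence along which $\nu_L$ converges weakly to a measure $\nu$, together with all its moments. We work along any such subsequence.

In Ref. [3] the drag is measured through the total displacements $W_\alpha(\tau)$ of the two species in imaginary time $\tau$ (see also [14]). The characteristic function of the $x$ components of $m_\alpha W_\alpha$ is $\langle e^{-\tau(H_v-E)}\rangle$, where $H_v$ is the shifted Hamiltonian. Expanding to second order in $v_\alpha$ gives

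$$\frac{m_1m_2\langle W_1W_2\rangle}{\mathcal V\tau}=\int\Big(1-\frac{1-e^{-\omega\tau}}{\omega\tau}\Big)\nu_L(d\omega).$$

The drag of the infinite system is thus

$$\rho_{12}\equiv\lim_{\tau\to\infty}\lim_{L\to\infty}\frac{m_1m_2\langle W_1W_2\rangle}{\mathcal V\tau}=\int_{\omega>0}\nu(d\omega).\tag{6}$$

The opposite order of limits gives $\lim\rho^L_{12}=\rho_{12}+\nu(\{0\})$, so any lower bound on $\rho_{12}$ holds for both orders. We write $\mathsf R=\mathsf M-\rho_{12}\mathsf Z$.

## III. Microscopic sum rule

Let $\varrho_\alpha(k)=m_\alpha\sum_{a\in\alpha}e^{ikx_a}$, with $k>0$ an allowed momentum. The dynamic structure factors of the mass densities are

$$\mathsf S_{\alpha\beta}(k,d\omega)=\frac1{\mathcal V}\sum_n\langle0|\varrho_\alpha^\dagger|n\rangle\langle n|\varrho_\beta|0\rangle\,\delta(\omega-\omega_n)\,d\omega.$$

This matrix is real and symmetric, by inversion and time reversal. The f-sum rule states that $\mathsf W_k(d\omega)=2\omega\,\mathsf S(k,d\omega)/k^2$ has total weight $\mathsf M$.

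Our first result determines how this weight is distributed. *As $L\to\infty$ and $k\to0$, at any relative rate, one has the weak convergence*

$$\mathsf W_k(d\omega)\ \longrightarrow\ \mathsf R\,\delta(\omega)\,d\omega+\mathsf Z\,\nu(d\omega)\big|_{\omega>0}.\tag{7}$$

To prove it, fix a real vector $\gamma=(\gamma_1,\gamma_2)$ and define
$$\Gamma_k(t)=\int\cos(\omega t)\,\gamma^T\mathsf W_k(d\omega)\,\gamma,\qquad J(k)=\tfrac12\sum_a\gamma_a\{e^{ikx_a},p_a^x\}.$$
The continuity equation $[H,\sum_\alpha\gamma_\alpha\varrho_\alpha]=kJ(k)$ gives

$$-\dot\Gamma_k(t)=\frac2{\mathcal V}\sum_n|\langle n|J(k)|0\rangle|^2\sin\omega_nt=\frac i{\mathcal V}\langle[J^\dagger(k,t),J(k)]\rangle.\tag{8}$$

The second equality uses the reality of $K$ and $\Psi$.

Take a smooth, even, compactly supported $\varphi$ of unit integral, and introduce the local current $J_{\mathbf z}=\frac12\sum_a\gamma_a\{\varphi(\mathbf r_a-\mathbf z),p_a^x\}$. By translation invariance,

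$$-\dot\Gamma_k(t)=\frac{i}{\hat\varphi(k)^2}\int d^Dz\,e^{-ikz_x}\langle[J_{\mathbf z}(t),J_{\mathbf 0}]\rangle.\tag{9}$$

Appendix B proves that for every $p$,

$$|\langle[J_{\mathbf z}(t),J_{\mathbf 0}]\rangle|\le C_p(1+|\mathbf z|)^{-p},\tag{10}$$

uniformly in $L$ and for $t$ in any bounded interval. The right-hand side of Eq. (9) therefore differs from its value at $k=0$ by $O(k)$, uniformly in $L$.

At $k=0$ we have $J(0)\Psi=(\gamma_1-\gamma_2)P\Psi$, so that value is $(\gamma_1-\gamma_2)^2\int\omega\sin(\omega t)\,\nu_L(d\omega)$. Integrating in time from $\Gamma_k(0)=\gamma^T\mathsf M\gamma$ yields

$$\Gamma_k(t)=\gamma^T\Big[\mathsf M-\mathsf Z\int(1-\cos\omega t)\,\nu_L(d\omega)\Big]\gamma+O(k).$$

This tends to the cosine transform of the right-hand side of Eq. (7). Lévy's continuity theorem completes the proof.

Since $\mathsf Z$ annihilates $(1,1)$, the total mass density has all its weight at vanishing energy. Any other combination has the weight $(\gamma_1-\gamma_2)^2\rho_{12}$ at finite energy. Positivity of $\mathsf R$ also gives the usual upper bound

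$$\rho_{12}\le\frac{m_1n_1\,m_2n_2}{m_1n_1+m_2n_2}.\tag{11}$$

### A. Speeds of sound and structure factors

The static structure factor is $\mathsf S(k)=\int\mathsf S(k,d\omega)$, and the susceptibility is $\chi(k)=2\int\mathsf S(k,d\omega)/\omega$. In this subsection we assume that $\chi(k)$ tends to a finite invertible matrix $\chi$.

We regard $2\mathsf S(k,d\omega)/\omega$ as a measure in the phase velocity $c=\omega/k$. Its moments of order 0, 1 and 2 are $\chi(k)$, $2\mathsf S(k)/k$ and $\mathsf M$. Along a subsequence it converges to a measure $\mathsf X(dc)$, and the two lower moments converge too:

$$\int\mathsf X=\chi,\qquad\int c\,\mathsf X=2\mathsf s,\qquad \mathsf s\equiv\lim\frac{\mathsf S(k)}k.$$

Bounded phase velocities correspond to $\omega\to0$, so Eq. (7) implies $\int c^2\mathsf X\le\mathsf R$. Setting $\mathsf C=2\mathsf s\chi^{-1}$, we also have

$$0\le\int(c-\mathsf C)\,\mathsf X(dc)\,(c-\mathsf C)^T=\int c^2\mathsf X-4\,\mathsf s\chi^{-1}\mathsf s.$$

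Let $c_-$ be the lowest velocity in the support of $\mathsf X$. We conclude that

$$4\,\mathsf s\chi^{-1}\mathsf s\le\mathsf R,\qquad c_-^2\,\chi\le\mathsf R.\tag{12}$$

The first relation is an equality if and only if $(c-\mathsf C)\mathsf X(dc)=0$ and $\int c^2\mathsf X=\mathsf R$. Equivalently, $\mathsf X$ consists of two rank-one peaks, at velocities $c_\pm$, which carry all the low-energy weight. This is the hypothesis of two phonon branches. Under it, $c_\pm^2$ are the eigenvalues of $\mathsf R\chi^{-1}$, and $\rho_{12}=4(\mathsf s\chi^{-1}\mathsf s)_{12}$ for any masses and densities.

For a $\mathbb Z_2$ symmetric mixture of total density $n$, we use the spin density $(\hat n_1-\hat n_2)/\sqrt2$ of Ref. [3]. With $c_s$ the lowest velocity in this channel, the same argument gives

$$c_s^2\le\lim\frac{4S_s(k)^2}{k^2\chi_s^2}\le\frac{n}{2m\chi_s}\Big(1-\frac{4\rho_{12}}{mn}\Big).\tag{13}$$

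The relations of Ref. [3] are the case of equality. The Bijl-Feynman speed $c_F=\lim nk/[4mS_s(k)]$ obeys

$$\frac{c_s}{c_F}\le1-\frac{4\rho_{12}}{mn}.\tag{14}$$

## IV. Magnitude of the drag

### A. Arbitrary coupling

Let $F=\mathcal DU=\sum_{ij}\partial_xV_{12}(\mathbf r_i-\mathbf r_j)$. Differentiating the Schrödinger equation gives $K\mathcal D\Psi=-F\Psi$, and hence

$$\mu_2=\frac1{\mathcal V}\sum_{ij}\langle\partial_x^2V_{12}(\mathbf r_i-\mathbf r_j)\rangle,\qquad\mu_4=\frac1{\mathcal V}\sum_a\frac{\langle|\nabla_aF|^2\rangle}{m_a}.$$

Whenever $\lim\mu_4>0$, the Cauchy-Schwarz inequality on $\omega>0$ yields

$$\rho_{12}\ge\lim\frac{\mu_2^2}{\mu_4}.\tag{15}$$

Higher sum rules were used in a similar spirit for the spin response of $^3$He [15]. Equation (15) involves only equal-time pair and triplet correlations. Together with Eq. (12), it brackets the drag between static quantities.

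We call the system *demixed* if, for every fixed $R$, the probability that a given particle of species 1 has a particle of species 2 within distance $R$ tends to zero as $L\to\infty$. Our second result is the following.

*The drag $\rho_{12}$ vanishes if and only if $V_{12}\equiv0$ or the system is demixed.*

Put $G_i=\partial F/\partial x_i$, so that $\mu_2=n_1\langle G_i\rangle$ and $n_1\langle G_i^2\rangle\le m_1\mu_4\le C$. In either of the two stated cases, $G_i=0$ with probability tending to one. Then $\mu_2\to0$, so $\nu$ has no weight at $\omega>0$ and $\rho_{12}=0$.

Now suppose that neither case occurs. It suffices to show that $\lim\mu_4>0$. Integration by parts in the positions of species 2 gives

$$\sum_{ij}\langle|\nabla_jG_i|^2\rangle=-\sum_i\langle G_i\Psi|Y_i\Psi\rangle,\qquad Y_i=\sum_j\big[(\nabla_j^2G_i)+2(\nabla_jG_i)\cdot\nabla_j\big].$$

The operator $\sum_iY_i^\dagger Y_i$ is extensive. By the Cauchy-Schwarz inequality,

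$$\frac1{\mathcal V}\sum_{ij}\big\langle|\nabla\partial_x^2V_{12}(\mathbf r_i-\mathbf r_j)|^2\big\rangle\le C\sqrt{\mu_4}.\tag{16}$$

A nonzero potential of finite range cannot be a polynomial in $x$. Hence $|\nabla\partial_x^2V_{12}|$ is bounded away from zero on some ball $\mathcal B$.

Fix a particle $i$, and let $\pi(\mathcal B)$ be the probability that $\mathbf r_i-\mathbf r_j\in\mathcal B$ for some $j$. We need a lower bound on $\pi(\mathcal B)$. Finitely many translates of $\mathcal B$ cover any given ball, and the system is not demixed. So there is a fixed vector $\mathbf d$ with $\pi(\mathcal B-\mathbf d)\ge\pi_0>0$ along a subsequence.

Let $\Psi_{\mathbf d}$ and $U_{\mathbf d}$ denote $\Psi$ and $U$ with $\mathbf r_i$ replaced by $\mathbf r_i+\mathbf d$. Then $\Psi_{\mathbf d}$ is the ground state for the potential $U_{\mathbf d}$, with the same energy $E$. Evaluating that Hamiltonian in the state $\Psi$ gives

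$$\sum_a\frac1{2m_a}\Big\langle\Big|\nabla_a\ln\frac{\Psi}{\Psi_{\mathbf d}}\Big|^2\Big\rangle=\langle U_{\mathbf d}-U\rangle\le C.\tag{17}$$

The bound is uniform for bounded $\mathbf d$, because Eq. (5) bounds the mean number of particles within a fixed distance of $i$.

Consider the relative entropy $\mathcal H(\mathbf d)=\langle\ln(\Psi^2/\Psi_{\mathbf d}^2)\rangle$, which vanishes at $\mathbf d=0$. Since $\langle\nabla_i\ln\Psi\rangle=0$, its gradient is $2\langle\nabla_i\ln(\Psi/\Psi_{\mathbf d})\rangle$. Equation (17) therefore gives $\mathcal H(\mathbf d)\le C$.

The event that defines $\pi(\mathcal B-\mathbf d)$ has probability $\pi(\mathcal B)$ in the distribution $\Psi_{\mathbf d}^2$. Relative entropy cannot increase when only this event and its complement are observed, so

$$\pi(\mathcal B-\mathbf d)\,\ln\frac1{\pi(\mathcal B)}\le\mathcal H(\mathbf d)+\ln2.$$

Thus $\pi(\mathcal B)\ge e^{-C/\pi_0}$. The left-hand side of Eq. (16) is bounded away from zero, and the proof is complete.

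By Eq. (7), the low-energy excitations of an interacting mixture that is not demixed never exhaust the spin f-sum rule. In the setting of Eq. (14), $c_s<c_F$ strictly.

### B. Weak coupling

We now scale the densities in proportion to $\lambda$ and the potentials in proportion to $1/\lambda$. The matrix $\mathsf v_{\alpha\beta}(\mathbf k)=\sqrt{n_\alpha n_\beta}\,\hat V_{\alpha\beta}(\mathbf k)$ stays fixed, and we assume that it is positive definite for all $\mathbf k$. Define

$$\epsilon=\mathrm{diag}\Big(\frac{k^2}{2m_\alpha}\Big),\qquad\Omega=\big[\epsilon^{1/2}(\epsilon+2\mathsf v)\epsilon^{1/2}\big]^{1/2},\qquad S=\epsilon^{1/2}\Omega^{-1}\epsilon^{1/2}.$$

The eigenvalues $\Omega_\pm$ of $\Omega$ are the Bogoliubov frequencies, and $S$ is the Bogoliubov structure factor. We write $\bar dk=d^Dk/(2\pi)^D$. Our third result, proved in Appendix C, is

$$\liminf_{\lambda\to\infty}\,\liminf_{L\to\infty}\rho_{12}^L\ \ge\ \int\bar dk\,\frac{k_x^2}{k^2}\,\frac{m_1m_2S_{12}^2}{m_1S_{11}+m_2S_{22}}.\tag{18}$$

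To evaluate the integrand, we use

$$m_1S_{11}+m_2S_{22}=\frac{k^2}2\,\frac{\Omega_++\Omega_-}{\Omega_+\Omega_-},\qquad\sqrt{m_1m_2}\,S_{12}=-\frac{k^2\sqrt{\epsilon_1\epsilon_2}\,\mathsf v_{12}}{\Omega_+\Omega_-(\Omega_++\Omega_-)}.$$

The right-hand side of Eq. (18) becomes

$$2n_1n_2\int\bar dk\,\frac{k_x^2\,\epsilon_1\epsilon_2\,\hat V_{12}^2}{\Omega_+\Omega_-(\Omega_++\Omega_-)^3}.$$

This is the Fil-Shevchenko formula [2], including its prefactor, with momentum-dependent couplings. The proof assumes no condensate and holds also for $D=1$.

## V. Conclusions

We have shown that the link between superfluid drag and the spin f-sum rule, found in Ref. [3] within hydrodynamics, is an exact property of the Hamiltonian (1). It requires neither symmetry between the species nor weak coupling. We have also shown that the effect is always present when the species interact and mix.

Several questions remain open. We have not proved the hypothesis of two phonon branches, which turns Eq. (13) into equalities, nor that the bound (11) is strict. The weak-coupling result is a lower bound only, and it refers to $\rho_{12}^L$. Contact, hard-core and dipolar interactions lie outside our assumptions and would require extensions of Eqs. (5) and (10).

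## References

[1] A. F. Andreev and E. P. Bashkin, Sov. Phys. JETP **42**, 164 (1976).

[2] D. V. Fil and S. I. Shevchenko, Phys. Rev. A **72**, 013616 (2005).

[3] J. Nespolo, G. E. Astrakharchik and A. Recati, New J. Phys. **19**, 125005 (2017); arXiv:1708.03141.

[4] L. Parisi, G. E. Astrakharchik and S. Giorgini, arXiv:1801.03446.

[5] D. Romito, C. Lobo and A. Recati, arXiv:2002.03955.

[6] F. Carlini and S. Stringari, arXiv:2103.00918.

[7] Y. Sekino, H. Tajima and S. Uchino, arXiv:2301.03031.

[8] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.

[9] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele and R. Sims, ibid. **265**, 119 (2006).

[10] T. Kuwahara and K. Saito, arXiv:2103.11592; A. Deuchert, J. Lampart and M. Lemm, arXiv:2505.13170.

[11] M. Lemm, H. Lu and H. P. Singh, arXiv:2611.11655.

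[12] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[13] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, 1991).

[14] E. L. Pollock and D. M. Ceperley, Phys. Rev. B **36**, 8343 (1987).

[15] F. Dalfovo and S. Stringari, Phys. Rev. Lett. **63**, 532 (1989).

[16] A. Giuliani and R. Seiringer, J. Stat. Phys. **135**, 915 (2009).

[17] R. P. Feynman and M. Cohen, Phys. Rev. **102**, 1189 (1956).

## Appendix A: Bounds on local operators

We prove Eq. (5). Select $r$ particles $\mathbf a=(a_1,\dots,a_r)$. Let $T_{\mathbf a}$ be their kinetic energy, and $\Phi_{\mathbf a}$ the sum of all potential terms that involve them.

The ground state of the remaining particles, multiplied by a constant, is a trial state for $H$. Its energy shows that removing the selected particles lowers $E$ by at most a constant. Hence

$$K+C_r=T_{\mathbf a}+\Phi_{\mathbf a}+K',\qquad K'\ge1,\tag{A1}$$

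where $K'$ acts only on the remaining particles.

*Particle numbers.* Equation (2) holds on the torus as well, by periodic repetition of a configuration. Placing $\lfloor tw_a\rfloor$ particles at each $\mathbf r_a$ and letting $t\to\infty$ gives, for all weights $w_a\ge0$,

$$\sum_{a,b}w_aw_bV_{ab}\ge2A\Sigma,\qquad\Sigma=\sum_y\Big(\sum_{a\in y}w_a\Big)^2,$$

with the diagonal terms included.

Choose $w_a=e^{-|\mathbf r_a|/\ell}$, using the distance on the torus, and set $Q=1+\sum_aw_a^2$. Since the range is finite,

$$\sum_{a,b}w_a^2V_{ab}=\sum_{a,b}\Big[w_aw_b+\tfrac12(w_a-w_b)^2\Big]V_{ab}\ge(2A-C/\ell^2)\,\Sigma.$$

We fix $\ell$ so large that the prefactor is positive. The Cauchy-Schwarz inequality over cells gives $(Q-1)^2\le C\ell^D\Sigma$. Removing the diagonal terms, we find

$$\sum_aw_a^2\Phi_a\ge Q^2/C-CQ.\tag{A2}$$

For any real Lipschitz function $h$,
$$\langle h\psi|K|h\psi\rangle=\mathrm{Re}\langle h^2\psi|K\psi\rangle+\sum_b\frac{\|(\nabla_bh)\psi\|^2}{2m_b}.$$
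Take $h=w_aQ^p$, for which $\sum_b|\nabla_bh|^2\le C_ph^2$. Equation (A1) gives $\Phi_a\le K+C$. We apply this to $h\psi$, sum over $a$ and use Eq. (A2):

$$\|Q^{p+1}\psi\|^2\le C\|Q^{p+1}\psi\|\big(\|Q^pK\psi\|+\|Q^p\psi\|\big).$$

By induction, $\|Q^p\psi\|\le C_p\|(K+1)^p\psi\|$. The number $N_{\mathcal B}$ of particles in a fixed ball $\mathcal B$ is at most $CQ$, so it obeys the same bound.

*Derivatives.* Define

$$\|\psi\|^2_{\mathcal B,r,s}=\sum_{\mathbf a}\sum_{|\kappa|\le s}\int_{\mathbf r_{a_1},\dots,\mathbf r_{a_r}\in\mathcal B}|\partial^\kappa\psi|^2,$$

with derivatives acting on the selected particles. If a power of $N_{\mathcal B}$ is inserted in the integrand, the result is bounded by a finite sum of such expressions with the same $s$ and equal or larger $r$.

We claim that each of these norms is at most $C\|(K+1)^q\psi\|$ for some $q$. The case $s=0$ has just been proved. Assume the claim for a given $s$, for all $r$ and $\mathcal B$.

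Let $\zeta$ be a product of smooth cutoffs of the selected coordinates, each equal to one on $\mathcal B$. By Eq. (A1),

$$(T_{\mathbf a}+K')\zeta\psi=\zeta(K+C_r-\Phi_{\mathbf a})\psi+[T_{\mathbf a},\zeta]\psi.$$

The operators $T_{\mathbf a}$ and $K'\ge1$ commute. Hence the Sobolev norm of order $s+1$ of $\zeta\psi$, in the selected coordinates, is at most $C$ times the norm of order $s-1$ of the right-hand side.

The commutator is a first-order operator. On the support of $\zeta$, the function $\Phi_{\mathbf a}$ and its derivatives are bounded by $CN_{\mathcal B'}$ for a larger ball $\mathcal B'$. After squaring and summing over $\mathbf a$, the right-hand side is therefore controlled by norms of order $s$ of $\psi$ and $K\psi$. This closes the induction.

Finally, if $g$ is supported in $\mathcal B^r$, then pointwise

$$\Big|\sum_{\mathbf a}g\,\partial^\kappa\psi\Big|^2\le N_{\mathcal B}^r\sum_{\mathbf a}|g\,\partial^\kappa\psi|^2.$$

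Equation (5) follows. By translation invariance, its constants are the same for all translates of $O$.

## Appendix B: Locality of the current response

We prove Eq. (10). Let $d=|\mathbf z|$. For bounded $d$ the claim follows from Eq. (5), so we take $d$ large. We write $O(d^{-\infty})$ for terms smaller than any power of $1/d$, uniformly in $L$ and for bounded $t$.

The Fock space is a tensor product over unit cells. With a smooth partition of unity $\sum_y\zeta_y=1$, made of translates of one nonnegative compactly supported function, we write $H=\sum_yh_y$, where

$$h_y=\sum_a\frac{\mathbf p_a\cdot\zeta_y(\mathbf r_a)\,\mathbf p_a}{2m_a}+\frac12\sum_{a\ne b}\zeta_y(\mathbf r_a)V_{ab}.$$

Each $h_y$ acts on a bounded block of cells, and its coefficients vanish near the boundary of the block. In each particle-number sector of the block it is symmetric and bounded below on smooth functions, and we take its Friedrichs extension. The current $J_{\mathbf z}$ generates a smooth flow inside a block, so it is self-adjoint there too.

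For any of these operators $O$, let $O^\Lambda=O\,\mathbb 1(|O|\le\Lambda)$. It acts on the same block, conserves the particle numbers, and has norm at most $\Lambda$. By Eq. (5), for every $p$,

$$\|(O-O^\Lambda)\psi\|\le\Lambda^{-p}\|O^{p+1}\psi\|\le C_p\Lambda^{-p}\|(K+1)^{q(p)}\psi\|.\tag{B1}$$

Define $\tilde K=\sum_yh_y^{\Lambda_y}-E$, with $\Lambda_y=\sqrt{d+|y|}$. Let $\psi$ be $\Psi$ or $J_{\mathbf 0}\Psi$. All the norms $\|(K+1)^q\psi\|$ are bounded, because $K^qJ_{\mathbf 0}\Psi=(\mathrm{ad}_H^{\,q}J_{\mathbf 0})\Psi$. They are also conserved by $e^{-itK}$. Duhamel's formula and Eq. (B1) give

$$\|(e^{-itK}-e^{-it\tilde K})\psi\|\le|t|\sup_s\|(K-\tilde K)e^{-isK}\psi\|\le C_p\sum_y(d+|y|)^{-p/2}.\tag{B2}$$

Since $p$ is arbitrary, this is $O(d^{-\infty})$.

Set $\Lambda=\sqrt d$, and start from $\langle J_{\mathbf z}(t)J_{\mathbf 0}\rangle=\langle J_{\mathbf z}\Psi|e^{-itK}J_{\mathbf 0}\Psi\rangle$. We first replace $K$ by $\tilde K$, then truncate both currents, and finally replace the left $\Psi$ by $e^{-it\tilde K}\Psi$. By Eqs. (B1) and (B2), each step costs $O(d^{-\infty})$. Taking imaginary parts,

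$$\langle[J_{\mathbf z}(t),J_{\mathbf 0}]\rangle=\langle[e^{it\tilde K}J_{\mathbf z}^\Lambda e^{-it\tilde K},J_{\mathbf 0}^\Lambda]\rangle+O(d^{-\infty}).$$

The standard Lieb-Robinson iteration [9] now applies. Let $\mathcal C(X,t)$ be the supremum of $\|[e^{it\tilde K}Oe^{-it\tilde K},J^\Lambda_{\mathbf 0}]\|$ over operators $O$ of unit norm on a block $X$. For $t\ge0$ (negative times are analogous),

$$\mathcal C(X,t)\le\mathcal C(X,0)+2\sum_{y:\,X_y\cap X\ne\emptyset}\Lambda_y\int_0^t\mathcal C(X_y,s)\,ds,$$

where $X_y$ is the block of $h_y$.

Starting from the block of $J_{\mathbf z}$, the initial-value terms vanish for $l=\lfloor d/C\rfloor$ iterations. Each step involves a bounded number of blocks, all with $\Lambda_y\le\sqrt{3d}$. Since $\mathcal C\le2\Lambda$, the commutator has norm at most

$$2d\,\frac{(C\sqrt d\,|t|)^l}{l!}=O(d^{-\infty}).$$

This proves Eq. (10).

## Appendix C: Drag in the high-density limit

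We prove Eq. (18). We first identify the limiting structure factor by comparing upper and lower bounds on the energy, and then insert a trial function in Eq. (4). For the Bogoliubov energy of a single component at high density, see Ref. [16].

*Upper bound on the energy.* We remove the $\mathbf k=0$ Fourier component of the potentials, which shifts $H$ by a constant in each particle-number sector. Let $\tilde E(N_1,N_2)$ be the resulting ground-state energy.

Adding a particle in the constant orbital costs nothing, so $\tilde E$ is nonpositive and nonincreasing in each argument. Positivity of $\mathsf v$ gives $\tilde E\ge-C(N_1+N_2)/\lambda$.

Take a Gaussian state in Fock space with coherent condensates of densities $(1-\delta)n_\alpha$. For $\delta<k<1/\delta$ its modes are squeezed, with

$$\langle a^\dagger_{\mathbf k\alpha}a_{\mathbf k\beta}\rangle=\tfrac14(S+S^{-1}-2)_{\alpha\beta},\qquad\langle a_{\mathbf k\alpha}a_{-\mathbf k\beta}\rangle=\tfrac14(S-S^{-1})_{\alpha\beta}.$$

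The other modes are empty. By Wick's theorem, its energy density tends to

$$\int_{\delta<k<1/\delta}\bar dk\ \mathrm{tr}\Big[\tfrac14\epsilon(S+S^{-1}-2)+\tfrac12(1-\delta)\,\mathsf v(S-1)\Big]+O_\delta(1/\lambda).$$

For large $\lambda$ its mean densities lie below $n_\alpha$, and its number variances are $O(\mathcal V)$. Sectors with more than $N_\alpha$ particles of either species therefore contribute at least $-o(\mathcal V)$. In all other sectors the energy is at least $\tilde E(N_1,N_2)$.

Letting $\delta\to0$ last, and using $S(\epsilon+2\mathsf v)S=\epsilon$, we obtain

$$\limsup_{\lambda\to\infty}\limsup_{L\to\infty}\frac{\tilde E}{\mathcal V}\le e_B\equiv\frac12\int\bar dk\ \mathrm{tr}(\Omega-\epsilon-\mathsf v).\tag{C1}$$

*The limiting fluctuation field.* Choose a sequence $(\lambda,L)$ that realises the left-hand side of Eq. (18), with $L$ growing fast enough for Eq. (C1) to apply. Let $\xi_\alpha=(\hat n_\alpha-n_\alpha)/\sqrt{n_\alpha}$, where $\hat n_\alpha(\mathbf r)$ is the density operator. Let $\sigma_L(d\mathbf k)$ be the spectral measure of the covariance matrix of $\xi$.

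The potential energy density is $\frac12\int\mathrm{tr}\,\mathsf v\,(\sigma_L-\bar dk)+o(1)$. Since $\tilde E\le0$ and $\mathsf v>0$, the measures $\sigma_L$ are bounded on compact sets.

From now on, all smearing kernels are real, with smooth and compactly supported Fourier transforms. The smeared fields then have bounded second moments. Along a subsequence they converge jointly in law to a stationary field, with a real symmetric spectral measure $\sigma$. By Fatou's lemma, $\sigma$ is dominated by the local weak limit of $\sigma_L$, so

$$\liminf\int\mathrm{tr}\,\mathsf v\sigma_L\ge\int\mathrm{tr}\,\mathsf v\sigma.$$

We use two further facts. First, the expectation of any continuous function of the smeared fields with at most linear growth converges. Second, let $g(\mathbf r)$ be uniformly bounded, possibly dependent on the configuration, with Fourier support in a fixed compact set. Then

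$$\frac1{n_\alpha}\sum_{a\in\alpha}\langle g(\mathbf r_a)\rangle=\int\langle g\rangle+O(\mathcal V\lambda^{-1/2}).\tag{C2}$$

Indeed, the difference is $n_\alpha^{-1/2}\int\langle g\xi_\alpha\rangle$, in which $\xi_\alpha$ can be replaced by a smeared field.

*Lower bound on the energy.* For real vector fields $\mathbf B_a$, the inequality $\|(\nabla_a+\mathbf B_a)\Psi\|^2\ge0$ bounds the kinetic energy $T$:

$$T\ge\sum_a\frac1{2m_a}\langle\nabla_a\cdot\mathbf B_a-|\mathbf B_a|^2\rangle.$$

Take a symmetric matrix of even kernels $u_{\alpha\beta}$, and an even kernel $\varphi$ with $\hat\varphi=1$ on the support of $\hat u$. Let $\theta(t)=\Lambda\tanh(t/\Lambda)$ act componentwise. For $a\in\alpha$, set

$$\mathbf B_a=n_\alpha^{-1/2}[\varphi*\theta(\mathbf b_\alpha)](\mathbf r_a),\qquad\mathbf b_\alpha=\sum_\beta\nabla u_{\alpha\beta}*\xi_\beta.$$

Direct differentiation gives

$$\sum_{a\in\alpha}\nabla_a\cdot\mathbf B_a=-\int(\nabla\varphi*\xi_\alpha)\cdot\theta(\mathbf b_\alpha)-\frac1{n_\alpha}\sum_{a\in\alpha}\sum_{l=1}^D\big[(\varphi\,\partial_l^2u_{\alpha\alpha})*\theta'(b_\alpha^l)\big](\mathbf r_a).$$

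The two facts above let us pass to the limit in this expression and in $\sum_a|\mathbf B_a|^2$. We then send $\Lambda\to\infty$ by dominated convergence, and find

$$\liminf\frac T{\mathcal V}\ge\int\mathrm{tr}\,\epsilon\,(\hat u\,\bar dk-\hat u\sigma-\hat u\sigma\hat u).$$

Add the potential energy, write $Y=1+2\hat u$, and use Eq. (C1):

$$e_B\ge\frac12\int\bar dk\ \mathrm{tr}(\epsilon Y-\epsilon-\mathsf v)+\frac14\int\mathrm{tr}\,(\epsilon+2\mathsf v-Y\epsilon Y)\,\sigma.\tag{C3}$$

By approximation, this holds for every bounded, measurable, even, real symmetric $Y$ with $Y-1$ of compact support.

Choose $Y=S^{-1}+t\,\delta Y$ on an annulus, where $\delta Y$ has a fixed compact support inside it, and $Y=1$ outside. The last integrand of Eq. (C3) is nonnegative outside the annulus, and at $t=0$ it vanishes inside. Letting the annulus fill $\mathbf k\ne0$ gives

$$0\ge\frac t4\int\mathrm{tr}\,\delta Y\big(2\epsilon\,\bar dk-\epsilon S^{-1}\sigma-\sigma S^{-1}\epsilon\big)-Ct^2.$$

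This holds for both signs of $t$ and all $\delta Y$, so the bracket vanishes. The matrix $\epsilon S^{-1}$ has the positive eigenvalues $\Omega_\pm$, so this linear equation for $\sigma$ has a unique solution. Hence $\sigma=S\,\bar dk$ on $\mathbf k\ne0$.

*Trial function.* Take an odd kernel $\eta$ with $\hat\eta$ supported away from zero, and an even kernel $\varphi$ with $\hat\varphi=1$ on that support. In Eq. (4) we use a truncated backflow function [17],

$$f=\int d^Dr\ \theta(\varphi*\xi_1)\,\theta(\eta*\xi_2).$$

Its derivatives are

$$\begin{aligned}\mathcal Df&=-\int(\partial_x\varphi*\xi_1)\,\theta'(\varphi*\xi_1)\,\theta(\eta*\xi_2),\\ \nabla_if&=n_1^{-1/2}\big[\nabla\varphi*\{\theta'(\varphi*\xi_1)\,\theta(\eta*\xi_2)\}\big](\mathbf r_i),\\ \nabla_jf&=-n_2^{-1/2}\big[\nabla\eta*\{\theta(\varphi*\xi_1)\,\theta'(\eta*\xi_2)\}\big](\mathbf r_j).\end{aligned}$$

The same two facts apply. We pass to the limit and then let $\Lambda\to\infty$. In terms of the real odd function $h=i\hat\eta$, Eq. (4) becomes

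$$\lim\rho_{12}^L\ge\int\bar dk\,\Big[2k_xh\,S_{12}-k^2h^2\Big(\frac{S_{22}}{m_1}+\frac{S_{11}}{m_2}\Big)\Big].$$

The supremum over $h$ is the right-hand side of Eq. (18).
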